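\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,url}

\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\EE{\mathbf{E}}
\def\T{\mathcal{T}}
\def\Dir{\mathcal{E}}
\def\Dom{\mathcal{D}}
\def\eps{\varepsilon}
\def\ga{\gamma}
\def\Ga{\Gamma}
\def\sm{\setminus}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{Entropy, expansion and the tail}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Entropy inequality, Cheeger constant, tail $\sigma$-algebra, finitely dependent process, factor of IID, independent set}
\subjclass[2020]{94A17, 60K35, 37A50, 05C69}

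\begin{abstract}
Cs\'oka, Harangi and Vir\'ag bounded the joint entropies of neighboring random variables from below by their individual entropies, with a coefficient given by the expansion of the graph. They assumed that the variables are functions of independent seeds. We remove this hypothesis. Once entropies are conditioned on the tail $\sigma$-algebra, the inequality holds for every invariant process on every transitive graph, unimodular or not. We determine the best coefficient in all cases.

In particular, no conditioning is needed for finitely dependent processes or for invariant extremal Gibbs measures. An asymptotic version holds for arbitrary random variables on finite graphs of bounded degree.

As applications, we show that the $d$-regular tree has no invariant finitely dependent $3$-coloring for $d\ge6$, and we improve the expansion bound for independent sets by a factor of $2$, which is asymptotically optimal.
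\end{abstract}

\maketitle

\section{Introduction}

Entropy inequalities are one of the few general tools for showing that a random structure on a nonamenable graph cannot be produced locally. The basic example is the \emph{edge-vertex inequality} for factor-of-IID processes on the $d$-regular tree $T_d$:
\begin{equation}\label{eq:tree}
H(X_u,X_v)\ge \frac{2(d-1)}{d}\,H(X_v)\quad\text{for neighbors }u,v.
\end{equation}
It originates in a counting argument of Bollob\'as \cite{Bol}, and proofs can be found in \cite{Bow,BSz,Rah}. Cs\'oka, Harangi and Vir\'ag \cite{CHV} discovered that \eqref{eq:tree} is a statement about expansion, and they extended it to finite hypergraphs and to unimodular transitive graphs.

These arguments need the process either to be built from independent seeds or to have a model on random regular graphs. This is a real restriction. For instance, it is not known whether finitely dependent processes on $T_d$ are factors of IID \cite[Question 2.2]{Lyo}, and \eqref{eq:tree} has been unavailable even for them; see \cite{Aro}. We show that the seeds are not needed. The only obstruction to the inequality is information stored at infinity.

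\subsection{The setup}

Let $G$ be a connected, locally finite graph with vertex set $V$, and let $B_r(v)$ be the ball of radius $r$ around $v$. A \emph{process} is a family $Y=(Y_v)_{v\in V}$ of random variables with values in a standard Borel space. We write $Y_U=(Y_v)_{v\in U}$. The \emph{tail} of $Y$ is
$$\T=\bigcap_{B\subseteq V\text{ finite}}\sigma(Y_{V\sm B}).$$
A process is \emph{$k$-dependent} if its restrictions to any two sets at distance greater than $k$ are independent, and \emph{finitely dependent} if this holds for some $k$. Such a process has trivial tail.

Let $\Ga$ be a closed subgroup of $\Aut(G)$, and suppose that the law of $Y$ is $\Ga$-invariant. A \emph{factor} of $Y$ is a process $X$ obtained from $Y$ by a measurable $\Ga$-equivariant map. It is a \emph{block factor} if each $X_v$ depends only on the $Y_u$ within a fixed distance of $v$. Our factors take values in a finite set $M$, and $\T$ always denotes the tail of $Y$. Two cases to keep in mind are $X=Y$, and $Y$ an IID process.

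Fix a right Haar measure $\rho$ on $\Ga$. Following \cite{BLPS}, give each vertex the weight $m(v)=\rho(\Ga_v)$, where $\Ga_v$ is its stabilizer. Up to scaling, the weights are determined by $m(u)/m(v)=|\Ga_uv|/|\Ga_vu|$. If $\Ga$ is transitive, define the \emph{weighted Cheeger constant}
$$\Phi=\inf_{0<|W|<\infty}\ \frac{1}{m(W)}\sum_{u\in W}\ \sum_{v\sim u,\ v\notin W}m(v),
\qquad\text{where } m(W)=\sum_{u\in W}m(u).$$
If $\Ga$ is also unimodular, then $m$ is constant and $\Phi$ is the usual edge Cheeger constant $\inf|\partial W|/|W|$.

\subsection{Invariant processes}

The following is our main result.

\begin{introthm}[Transitive graph version]\label{thm:main}
Let $G$ have degree $d$, let $\Ga$ be transitive, and let $o\in V$. Let $Y$ be any $\Ga$-invariant process and $X$ any factor of $Y$ with finite state space. Then
$$\frac12\sum_{o'\sim o}H(X_o,X_{o'}\mid\T)\ \ge\ \beta\,H(X_o\mid\T),\qquad\text{where }\beta=\frac{d+\Phi}{2}.$$
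For every $G$ and $\Ga$ this $\beta$ is the largest possible coefficient, even for two-valued block factors of IID.
\end{introthm}

When $Y$ is IID and $\Ga$ is unimodular, $\T$ is trivial and the inequality is \cite[Theorem 2]{CHV}. Some conditioning is necessary in general, as one sees by placing the same random bit at every vertex. Theorem \ref{thm:general} below treats arbitrary finite sets in place of edges and arbitrary closed groups $\Ga$, and it gives a necessary and sufficient condition for the inequality to hold.

Taking $X=Y$, we see that every invariant process with finite state space satisfies
$$\sum_{o'\sim o}H(X_{o'}\mid X_o)\ \ge\ \Phi\,H(X_o\mid\T).$$
So if $\Phi>0$ and a vertex nearly determines its neighbors, then it can nearly be reconstructed from infinity. For a class of tree-indexed Markov chains, a reconstruction criterion in a similar spirit was found by M\'ezard and Montanari \cite{MM}.

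From now on put $\kappa=1-\Phi/d$. For $T_d$ with its full automorphism group, $\kappa=2/d$.

\begin{introcor}\label{cor:trivial}
In the setting of Theorem \ref{thm:main}, suppose that $Y$ has trivial tail. Then
$$\frac1d\sum_{o'\sim o}I(X_o;X_{o'})\le\kappa\,H(X_o).$$
In particular, \eqref{eq:tree} holds for every $\Aut(T_d)$-invariant process with finite state space that is finitely dependent or is an extremal Gibbs measure.
\end{introcor}

Some tail-trivial processes are known to be factors of IID, and \cite{CHV} applies to those. Examples are finitely dependent processes on amenable graphs \cite{Spi} and, by recent work, strongly Rayleigh processes on groups and the free Ising model on $T_d$ up to its reconstruction threshold \cite{OA1,OA2}. However, Corollary \ref{cor:trivial} cannot be proved in general by representing or approximating the process.

\begin{introthm}\label{thm:example}
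There is a finitely generated group $\Ga$ whose Cayley graph carries a finitely dependent $\Ga$-invariant process, with finite state space, that is not a weak limit of $\Ga$-factors of IID.
\end{introthm}

The obstruction behind this example is due to Gohla and Thom \cite{GT}. We only observe that a finitely dependent process realizes it.

\subsection{The finite version}

On a finite graph there is no tail, and we condition on a distant annulus instead. For $W\subseteq V$ let $\overline W$ be the set of edges that meet $W$.

\begin{introthm}[Finite graph version]\label{thm:finite}
For all integers $d,k\ge1$, every finite set $M$ and every $\eps>0$ there is an $R$ with the following property. Let $G=(V,E)$ be a finite graph with degrees at most $d$, and let $X_v$, $v\in V$, be arbitrary $M$-valued random variables. Then
$$\sum_{\{u,v\}\in E}H(X_u,X_v)\ \ge\ \beta_R\sum_{v\in V}H\big(X_v\mid X_{B_R(v)\sm B_k(v)}\big)-\eps|V|,$$
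where $\beta_R$ is the minimum of $|\overline W|/|W|$ over nonempty subsets $W$ of balls of radius $R$.
\end{introthm}

For a $k$-dependent process the conditioning has no effect. We then get the inequality of \cite[Theorem 1]{CHV} for $R$-balls, up to the error term, with no seeds present. The hypergraph version is Theorem \ref{thm:hyper}.

\subsection{Proof method}

The argument of \cite{CHV} has two parts. First, revealing the seeds one at a time gives a decomposition $H(X_U)=\sum_u h(u,U)$ in which each term is nonnegative and increasing in $U$. Second, expansion is applied to the level sets of $h(u,\cdot)$, and mass transport finishes the proof. We keep the second part and replace the first.

Instead of revealing information, we destroy it. We resample finite blocks of $Y$ from their conditional laws in continuous time, and we follow the conditional law of $X_U$ at time $t$ given the initial configuration. Its expected entropy grows from $0$ to $H(X_U\mid\T)$. The rate of growth is a sum of relative entropies, one for each block, and each of them increases with $U$ by data processing. The resulting terms need not have finite range, but finite range turns out to be unnecessary.

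Entropy production along a reversible semigroup is classical \cite{BGL}, and so is the link between tail triviality and ergodicity of Glauber dynamics \cite[Chapter IV]{Lig}. We work in $L^2$ throughout, so the conditional laws of $Y$ need no regularity.

\subsection{Applications}

Aronesty \cite{Aro} recently showed by a spectral argument that $T_d$ has no invariant finitely dependent proper $3$-coloring for $d\ge15$. For $6\le d\le14$ he excluded dependence range at most $7$, and he noted that \eqref{eq:tree} excludes factors of IID in these degrees. We settle these cases.

\begin{introcor}\label{cor:color}
For $d\ge6$, no $\Aut(T_d)$-invariant proper $3$-coloring of $T_d$ is finitely dependent, or even a factor of a tail-trivial invariant process.
\end{introcor}

For factor-of-IID independent sets in unimodular graphs, \cite[Theorem 3]{CHV} bounds the density by $(1+o(1))\,\kappa\log(1/\kappa)$ as $\kappa\to0$. We gain a factor of $2$, for a larger class of processes and graphs.

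\begin{introthm}\label{thm:indep}
There are absolute constants $C,\kappa_0>0$ such that the following holds whenever $\Ga$ is transitive and $\kappa\le\kappa_0$. If a random independent set in $G$ is a factor of a tail-trivial $\Ga$-invariant process, then its density is at most
$$\frac{\kappa}{2}\Big(\ell+C\sqrt{\ell\log\ell}\Big),\qquad\text{where }\ell=\log(1/\kappa).$$
\end{introthm}

The constant $1/2$ is optimal, because $T_d$ has factor-of-IID independent sets of density $(1-o(1))\log d/d$ \cite{LW}. For factors of IID on $T_d$, the leading term is the theorem of Rahman and Vir\'ag \cite{RV}. Our result extends it to finitely dependent processes and to all invariant extremal Gibbs measures.

\subsection*{Outline of the paper}
Section \ref{sec:decomp} proves the decomposition of entropy. Section \ref{sec:inv} treats invariant processes and Section \ref{sec:fin} treats finite graphs. The applications are in Section \ref{sec:appl}. Standard facts about relative entropy and quadratic forms are collected in the Appendix (Section \ref{sec:app}).

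\section{Decomposing entropy}\label{sec:decomp}

In this section $G$ is any connected, locally finite graph and $Y$ is any process on it. No invariance is assumed. We write $L^2$ for the real $L^2$ space of the law of $Y$.

\subsection{Block dynamics}

A \emph{block} is a pair $b=(u,r)$ with $u\in V$ and $r\in\{0,1,\dots\}$. Its ball is $B_r(u)$ and its \emph{rate} is
$$c_b=\frac{2^{-r}}{\max\{|B_r(v)|:v\in B_r(u)\}}.$$
For fixed $v$ and $r$, there are $|B_r(v)|$ blocks $(u,r)$ whose ball contains $v$, and each has rate at most $2^{-r}/|B_r(v)|$. So the blocks covering a given vertex have total rate at most $2$.

Let $\E_b=\E[\,\cdot\mid Y_{V\sm B_r(u)}]$ and $Q_b=\mathrm{Id}-\E_b$. Both are orthogonal projections in $L^2$. Let $Y^b$ be a conditionally independent copy of $Y$ given $Y_{V\sm B_r(u)}$. The pair $(Y,Y^b)$ is exchangeable, and
\begin{equation}\label{eq:Q}
\langle Q_b\varphi,\psi\rangle=\tfrac12\,\E\big[(\varphi(Y)-\varphi(Y^b))(\psi(Y)-\psi(Y^b))\big].
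\end{equation}
Define
$$\Dom=\Big\{\varphi\in L^2:\sum_bc_b\|Q_b\varphi\|^2<\infty\Big\},\qquad
\Dir(\varphi,\psi)=\sum_bc_b\langle Q_b\varphi,\psi\rangle\quad(\varphi,\psi\in\Dom).$$
If $\varphi$ depends only on the coordinates in a finite set $F$, then $Q_b\varphi=0$ unless the ball of $b$ meets $F$. Hence $\Dir(\varphi,\varphi)\le2|F|\,\|\varphi\|^2$, and $\Dom$ is dense.

Exhaust the blocks by an increasing sequence of finite sets, and let $A_n$ be the sum of $c_bQ_b$ over the $n$th set. By Theorem \ref{thm:forms}, $\Dir$ is the closed form of a self-adjoint operator $A\ge0$, and
\begin{equation}\label{eq:approx}
P_t:=e^{-tA}=\lim_{n\to\infty}e^{-tA_n}\quad\text{strongly.}
\end{equation}
The form $\Dir$, and hence $P_t$, does not depend on the exhaustion.

\begin{lemma}\label{lem:semigroup}
Each $P_t$ preserves nonnegativity, constants and expectations. For every $\varphi\in L^2$ we have $P_t\varphi\to\E[\varphi\mid\T]$ in $L^2$ as $t\to\infty$.
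\end{lemma}

\begin{proof}
The operator $e^{-tA_n}$ is a positive multiple of $\exp(t\sum c_b\E_b)$, so it preserves nonnegativity. It fixes constants and is self-adjoint, so it preserves expectations. These properties pass to the limit \eqref{eq:approx}.

By the spectral theorem, $P_t$ converges strongly to the projection onto $\ker A$. Now $\varphi\in\ker A$ if and only if $\Dir(\varphi,\varphi)=0$, that is, $\E_b\varphi=\varphi$ for every $b$. This holds if $\varphi$ is $\T$-measurable. Conversely, if it holds, then reverse martingale convergence along the blocks $(u,r)$, $r\to\infty$, gives $\varphi=\E[\varphi\mid\T]$.
\end{proof}

\subsection{The decomposition}

For the application to independent sets we need to allow randomized functions of $Y$.

\begin{definition}
A \emph{kernel} $\pi$ assigns to every finite nonempty $U\subseteq V$ a probability vector $\pi^U=\pi^U(Y)$ on $M^U$ that depends measurably on $Y$. We require that $\pi^{U'}$ is a marginal of $\pi^U$ whenever $U'\subseteq U$. Applying $P_t$ to each coordinate, we put
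$$\pi^U_t=P_t\pi^U,\qquad \pi^U_\infty=\E[\pi^U\mid\T].$$
\end{definition}

By linearity and Lemma \ref{lem:semigroup}, each $\pi_t$ is again a kernel. The main example is the point mass $\pi^U=\delta_{X_U}$, where each $X_v$ is an $M$-valued function of $Y$. In that case
\begin{equation}\label{eq:ends}
\E H(\pi^U_0)=0\qquad\text{and}\qquad\E H(\pi^U_\infty)=H(X_U\mid\T).
\end{equation}
Below, $D(\cdot\,\|\,\cdot)$ denotes relative entropy.

\begin{proposition}\label{prop:decomp}
Let $\pi$ be a kernel and let $s\in[0,\infty]$. Define
$$h(u,U)=\sum_{r\ge0}c_{(u,r)}\int_0^s\E\,D\big(\pi^U_t(Y)\,\big\|\,\pi^U_t(Y^{(u,r)})\big)\,dt .$$
Then $0\le h(u,U')\le h(u,U)$ whenever $U'\subseteq U$, and
\begin{equation}\label{eq:decomp}
\E H(\pi^U_s)-\E H(\pi^U_0)=\sum_{u\in V}h(u,U).
\end{equation}
If the law of $Y$ is $\Ga$-invariant and $\pi$ is $\Ga$-equivariant, then $h(\ga u,\ga U)=h(u,U)$ for all $\ga\in\Ga$.
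\end{proposition}

\begin{proof}
Passing to a marginal cannot increase relative entropy, which gives the monotonicity. An automorphism that preserves the law of $Y$ acts isometrically on $L^2$, permutes the operators $Q_b$ and preserves their rates. It therefore commutes with $P_t$, which gives the last claim.

To prove \eqref{eq:decomp}, fix $U$ and $\eps\in(0,1)$, and let
$$p_t(x)=(1-\eps)\,\pi^U_t(x)+\eps|M|^{-|U|},\qquad x\in M^U.$$
Then $p_t(x)=P_tp_0(x)$, and all values lie in the interval $J=[\eps|M|^{-|U|},1]$. By the spectral theorem, $t\mapsto p_t(x)$ is continuous from $[0,\infty]$ to $L^2$. On $(0,\infty)$ it takes values in the domain of $A$ and is continuously differentiable, with derivative $-Ap_t(x)$.

The function $-a\log a$ has bounded second derivative on $J$. So Taylor's formula gives, for $0<t<\infty$,
$$\frac{d}{dt}\,\E H(p_t)=\sum_x\big\langle 1+\log p_t(x),\,Ap_t(x)\big\rangle.$$
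The logarithm is Lipschitz on $J$, so \eqref{eq:Q} shows that $\log p_t(x)\in\Dom$. The right-hand side therefore equals $\sum_x\Dir(p_t(x),\log p_t(x))$. For strictly positive probability vectors $p,p'$ we have
$$\sum_x\big(p(x)-p'(x)\big)\big(\log p(x)-\log p'(x)\big)=D(p\|p')+D(p'\|p).$$
Together with \eqref{eq:Q} and the exchangeability of $(Y,Y^b)$, this gives
\begin{equation}\label{eq:onebl}
\sum_x\big\langle Q_bp_t(x),\log p_t(x)\big\rangle=\E\,D\big(p_t(Y)\,\big\|\,p_t(Y^b)\big).
\end{equation}
We multiply by $c_b$, sum over $b$, and integrate over $(0,s)$, using continuity at the endpoints. All terms are nonnegative, so
$$\E H(p_s)-\E H(p_0)=\sum_bc_b\int_0^s\E\,D\big(p_t(Y)\,\big\|\,p_t(Y^b)\big)\,dt.$$
Let $\eps\downarrow0$. The left-hand side tends to the left-hand side of \eqref{eq:decomp}. By Lemma \ref{lem:facts}(a), each relative entropy increases to $D(\pi^U_t(Y)\|\pi^U_t(Y^b))$. Monotone convergence finishes the proof.
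\end{proof}

\begin{remark}
If the $Y_u$ are independent, Lemma \ref{lem:semigroup} remains true when only the blocks with $r=0$ are used. With that choice, $h(u,U)=0$ whenever $\pi^U$ does not depend on $Y_u$. This is the locality used in \cite{CHV}, and it is why they can restrict $W$ to subsets of the range of a single seed.
\end{remark}

\section{Invariant setting}\label{sec:inv}

\subsection{Expansion for group actions}

Let $\Ga$ be any closed subgroup of $\Aut(G)$. The setwise stabilizer $\Ga_W$ of a finite nonempty set $W$ is compact and open, so it has finite positive Haar measure. For $U,W\subseteq V$ put
$$N(U,W)=\rho\{\ga\in\Ga:\ga U\cap W\neq\emptyset\}.$$
We identify a vertex $v$ with the set $\{v\}$. If $v=\ga_0u$, then $\{\ga:\ga u=v\}$ is the right coset $\Ga_v\ga_0$. Hence
\begin{equation}\label{eq:coset}
\rho\{\ga:\ga u=v\}=m(v)\qquad\text{for }v\in\Ga u.
\end{equation}

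Fix finite nonempty sets $U_1,\dots,U_n$ with weights $\alpha_i\ge0$, and vertices $v_1,\dots,v_l$ with weights $\lambda_j\ge0$. The relevant expansion condition is
\begin{equation}\label{eq:exp}
\sum_i\alpha_i\,N(U_i,W)\ \ge\ \sum_j\lambda_j\,N(v_j,W)\qquad\text{for every finite }W\subseteq V.
\end{equation}

\begin{definition}
A real function $F$ on the finite nonempty subsets of $V$ is \emph{decomposable} if $F(U)=\sum_{u\in V}h(u,U)$, where $h\ge0$ is increasing in $U$ and satisfies $h(\ga u,\ga U)=h(u,U)$ for all $\ga\in\Ga$.
\end{definition}

Sums of decomposable functions are decomposable. The next lemma is the level-set argument of \cite{CHV}, with Haar measure doing the work of mass transport.

\begin{lemma}\label{lem:levels}
If \eqref{eq:exp} holds and $F$ is decomposable, then $\sum_i\alpha_iF(U_i)\ge\sum_j\lambda_jF(v_j)$.
\end{lemma}

\begin{proof}
Let $O$ contain one vertex from each orbit, and put $g(U)=\sum_{u\in O}h(u,U)/m(u)$. This function is increasing in $U$. For $u\in O$, invariance and \eqref{eq:coset} give
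$$\int h(u,\ga U)\,d\rho(\ga)=\int h(\ga^{-1}u,U)\,d\rho(\ga)=m(u)\sum_{u'\in\Ga u}h(u',U).$$
Therefore $F(U)=\int g(\ga U)\,d\rho(\ga)$. With $W_s=\{v:g(v)>s\}$ we obtain
$$F(U)\ge\int\max_{v\in\ga U}g(v)\,d\rho(\ga)=\int_0^\infty N(U,W_s)\,ds,$$
with equality when $U$ is a single vertex. By monotone convergence, \eqref{eq:exp} extends to infinite sets $W$. Apply it to each $W_s$ and integrate over $s$.
\end{proof}

\subsection{The general theorem}

\begin{theorem}\label{thm:general}
The following are equivalent.
\begin{enumerate}[(i)]
\item The expansion condition \eqref{eq:exp} holds.
\item For every $\Ga$-invariant process $Y$ and every factor $X$ of $Y$ with finite state space,
$$\sum_i\alpha_i\,H(X_{U_i}\mid\T)\ \ge\ \sum_j\lambda_j\,H(X_{v_j}\mid\T).$$
\item Every $\{0,1\}$-valued block factor of IID satisfies $\sum_i\alpha_iH(X_{U_i})\ge\sum_j\lambda_jH(X_{v_j})$.
\end{enumerate}
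\end{theorem}

\begin{proof}
By \eqref{eq:ends} and Proposition \ref{prop:decomp} with $s=\infty$, the function $U\mapsto H(X_U\mid\T)$ is decomposable. So (i) implies (ii) by Lemma \ref{lem:levels}. Kolmogorov's zero-one law shows that (ii) implies (iii).

Assume (iii), and fix a finite nonempty set $W$. Give each set $W'$ in the orbit $\Ga W$ an independent bit, equal to $1$ with probability $\eps$. Let $X_v$ be the maximum of the bits of the sets that contain $v$. There are finitely many such sets, since they all have the diameter of $W$.

This process is a block factor of IID. Indeed, give each vertex a uniform label from $[0,1]$ and an independent sequence of such bits. Assign each $W'$ to its vertex of smallest label. Order the sets assigned to a vertex lexicographically by their sorted lists of labels, and give the $j$th set the $j$th bit of that vertex.

Let $n_U$ be the number of sets in $\Ga W$ that meet $U$. For each $W'\in\Ga W$, the set $\{\ga:\ga^{-1}W=W'\}$ is a right coset of $\Ga_W$. Hence $n_U=N(U,W)/\rho(\Ga_W)$. The vector $X_U$ is nonzero with probability $n_U\eps+O(\eps^2)$, and it has at most $2^{|U|}$ values. So
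$$H(X_U)=n_U\,\eps\log(1/\eps)+O(\eps).$$
Substitute this in (iii), divide by $\eps\log(1/\eps)$ and let $\eps\to0$. This gives \eqref{eq:exp} for $W$.
\end{proof}

\begin{remark}
Suppose that $\Ga$ is unimodular and has finitely many orbits, with representatives $O$. Then $m$ is constant on orbits. Let $\alpha_U$ be invariant weights such that each vertex lies in finitely many sets of nonzero weight. For each $o\in O$, take the sets $U\ni o$ with weights $\alpha_U/(|U|m(o))$, and the vertex $o$ with weight $\beta/m(o)$. Then \eqref{eq:exp} reads $\sum_{U:\,U\cap W\neq\emptyset}\alpha_U\ge\beta|W|$. This is the hyperedge expansion of \cite[Theorem 3.3]{CHV}.
\end{remark}

\subsection{Transitive graphs}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:trivial}]
By \eqref{eq:coset} we have $N(o,W)=m(W)$ and
\begin{align*}
\sum_{o'\sim o}N(\{o,o'\},W)&=\sum_{v\in V}m(v)\,\big|\{v'\sim v:\{v,v'\}\cap W\ne\emptyset\}\big|\\
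&=d\,m(W)+\sum_{u\in W}\ \sum_{v\sim u,\ v\notin W}m(v).
\end{align*}
Take the edges at $o$ with weight $1$ and the vertex $o$ with weight $\lambda$. Then \eqref{eq:exp} holds exactly when $\lambda\le d+\Phi$. Both claims of Theorem \ref{thm:main} now follow from Theorem \ref{thm:general}.

The corollary follows from $I(X_o;X_{o'})=2H(X_o)-H(X_o,X_{o'})$ and the fact that extremal Gibbs measures have trivial tail \cite[Theorem 7.7]{Geo}.
\end{proof}

For later use we record that, by the same computation and Lemma \ref{lem:levels},
\begin{equation}\label{eq:Fedge}
\sum_{o'\sim o}F(\{o,o'\})\ge(d+\Phi)\,F(o)\qquad\text{for every decomposable }F.
\end{equation}

The weights $m$ cannot be dropped. Let $\Ga$ be the stabilizer of an end of $T_d$. A parent then has $d-1$ times the weight of a child. Taking for $W$ many generations of descendants of one vertex shows that $\Phi=0$, although the unweighted Cheeger constant is $d-2$.

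\subsection{Beyond factors of IID}

We use the following fact from Gohla and Thom \cite[Sections 2.5, 2.7 and 4]{GT}. It combines a central extension from \cite{DGLT} with cosystolic expansion \cite{EK}; see also \cite{CDL}.

\begin{theorem}[\cite{GT}]\label{thm:GT}
There are a finite connected simplicial complex $K$, a finite abelian group $\mathbb A$, a $2$-cocycle $z$ on $K$ with values in $\mathbb A$, and $\eta>0$ with the following properties. The universal cover $\widetilde K$ is contractible, and $\Ga=\pi_1(K)$ is residually finite. On every connected finite cover of $K$, the lift of $z$ differs from every coboundary on at least an $\eta$ fraction of the triangles.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Write $\delta$ for the coboundary map. Since $\widetilde K$ is contractible, the lift $\tilde z$ equals $\delta x_0$ for some $1$-cochain $x_0$. Let $Z$ assign independent uniform elements of $\mathbb A$ to the vertices of $\widetilde K$, and put $\xi=x_0+\delta Z$. Then $\delta\xi=\tilde z$.

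For $\ga\in\Ga$, the cochain $\ga x_0-x_0$ is a cocycle, so it equals $\delta f$ for some $f$. Thus $\ga\xi=x_0+\delta(f+\ga Z)$ has the same law as $\xi$. Choose one oriented lift $e_j$ of each edge of $K$, and put $X_\ga=(\xi(\ga e_j))_j$. This process is $\Ga$-invariant. It is finitely dependent because $X_\ga$ is determined by the values of $Z$ at the endpoints of the edges $\ga e_j$.

Suppose that $X$ is a weak limit of factors of IID. Then it is also a weak limit of block factors. So some block factor encodes a cochain $\xi'$ for which $\delta\xi'=\tilde z$ fails on each triangle with probability less than $\eta$. Choose a normal subgroup $\Lambda$ of finite index that meets a large ball of $\Ga$ only in the identity. Apply the same block rule to IID labels on $\Lambda\backslash\Ga$. If the ball is large enough, the failure probability of each triangle is unchanged. Hence some $1$-cochain on $\Lambda\backslash\widetilde K$ fails on less than an $\eta$ fraction of the triangles, contradicting Theorem \ref{thm:GT}.
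\end{proof}

The entropies of this particular process are those of $\delta Z$. Its role is only to rule out a general reduction to factors of IID. It does not answer the question of Lyons, which concerns trees.

\section{Finite setting}\label{sec:fin}

\subsection{An inequality for arbitrary random variables}

Given weights $\alpha_U\ge0$ on finite nonempty sets, write $\alpha(\overline W)=\sum_{U:\,U\cap W\neq\emptyset}\alpha_U$. Theorem \ref{thm:finite} is the special case of the next result in which $\alpha$ is the indicator function of the edge set.

\begin{theorem}[Weighted hypergraph version]\label{thm:hyper}
For all $d,k\ge1$, every finite set $M$ and every $\eps>0$ there is an $R$ with the following property. Let $G$ be a finite graph with degrees at most $d$, and let $\alpha_U\in[0,1]$ be weights supported on sets of diameter at most $k$ in $G$. Then arbitrary $M$-valued random variables $X_v$ satisfy
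$$\sum_U\alpha_UH(X_U)\ \ge\ \beta_R\sum_{v\in V}H\big(X_v\mid X_{B_R(v)\sm B_k(v)}\big)-\eps|V|,$$
where $\beta_R$ is the minimum of $\alpha(\overline W)/|W|$ over nonempty subsets $W$ of balls of radius $R$.
\end{theorem}

\begin{proof}
Suppose that for every $n$ there is a counterexample with $R=n$. Denote its coefficient by $\beta^{(n)}$. These coefficients are bounded in terms of $d$ and $k$.

We first pass to a local limit. Call $(G,\alpha,\mu)$ a \emph{network} if $G$ is a connected, possibly infinite graph with degrees at most $d$, the weights $\alpha$ are as in the theorem, and $\mu$ is a probability measure on $M^V$. Two rooted networks are close if there is an isomorphism between large balls around their roots under which the weights and the marginals are close. In this topology the isomorphism classes of rooted networks form a compact metrizable space.

Root the $n$th counterexample at a uniform vertex and restrict it to the component of the root. Along a subsequence, $\beta^{(n)}\to\beta$ and these random rooted networks converge in law to a random $(G,\alpha,\mu,o)$. Write $\EE$ for the expectation over this limit. As in \cite{BS,AL}, the Mass-Transport Principle passes to the limit:
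\begin{equation}\label{eq:mtp}
\EE\sum_{u}f(u,o)=\EE\sum_{v}f(o,v)
\end{equation}
for every nonnegative Borel function $f$ of a doubly rooted network.

For fixed $r$, the minimum of $\alpha(\overline W)/|W|$ over nonempty $W\subseteq B_r(o)$ is a continuous function of the rooted network. In the $n$th counterexample it is at least $\beta^{(n)}$ once $n\ge r$. So in the limit, almost surely, $\alpha(\overline W)\ge\beta|W|$ for every finite $W$, and hence for every $W$. Integrating over level sets gives
\begin{equation}\label{eq:cake}
\sum_U\alpha_U\max_{v\in U}g(v)\ge\beta\sum_vg(v)\qquad\text{for all }g\colon V\to[0,\infty).
\end{equation}

From now on entropies are computed under $\mu$, and $Y=X$. For $n\ge r$, the $n$th counterexample still violates the inequality if the annulus $B_n\sm B_k$ is replaced by $B_r\sm B_k$. Let $n\to\infty$ and then $r\to\infty$. We obtain
\begin{equation}\label{eq:contra}
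\EE\sum_{U\ni o}\frac{\alpha_U}{|U|}H(X_U)\ \le\ \beta\,\EE H\big(X_o\mid X_{V\sm B_k(o)}\big)-\eps\ \le\ \beta\,\EE H(X_o\mid\T)-\eps.
\end{equation}

Let $h$ be given by Proposition \ref{prop:decomp} for the kernel $\delta_{X_U}$ and $s=\infty$. The number $h(u,v)$ depends only on the isomorphism class of the doubly rooted network, and we check that it is Borel. It is obtained from the left-hand sides of \eqref{eq:onebl} by sums, integrals and a monotone limit. In each such quantity, replace $P_t$ by $e^{-tA_j}$, where $A_j$ uses the blocks $(u',r)$ with $u'\in B_j(u)$ and $r\le j$. Also replace $\mu$ by its marginal on $B_{j'}(u)$, with $j'$ large. The result is a Borel function of $t$ and of a finite ball. As $j'\to\infty$, the finitely many conditional expectations involved converge strongly, by martingale convergence. Letting $j\to\infty$ then recovers the original quantity, by \eqref{eq:approx}.

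Finally, $H(X_U)\ge H(X_U\mid\T)\ge\sum_u\max_{v\in U}h(u,v)$. Using \eqref{eq:mtp}, then \eqref{eq:cake}, and then \eqref{eq:mtp} again, we get
\begin{align*}
\EE\sum_{U\ni o}\frac{\alpha_U}{|U|}H(X_U)
&\ge\EE\sum_u\sum_{U\ni o}\frac{\alpha_U}{|U|}\max_{v\in U}h(u,v)
=\EE\sum_U\alpha_U\max_{v\in U}h(o,v)\\
&\ge\beta\,\EE\sum_vh(o,v)=\beta\,\EE\sum_uh(u,o)=\beta\,\EE H(X_o\mid\T).
\end{align*}
This contradicts \eqref{eq:contra}.
\end{proof}

\subsection{What remains open}

Unlike Theorem \ref{thm:general}, the finite statement is only asymptotic, and our proof gives no bound on $R$. We do not know whether it holds with no error term when $\beta_R$ is replaced by $\beta_k$. We also leave open the problem, posed in \cite[Section 2.3]{CHV}, of finding a common generalization with Shearer's inequality.

\section{Applications}\label{sec:appl}

\subsection{Colorings}

\begin{proof}[Proof of Corollary \ref{cor:color}]
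We use the computation made for factors of IID in \cite{Aro}. Two independent samples of $X_o$ agree with probability at least $1/3$, while neighbors never agree. By Lemma \ref{lem:facts}(b), $I(X_o;X_{o'})\ge\log(3/2)$. Corollary \ref{cor:trivial} now gives $d\log(3/2)\le2\log3$. This fails for $d\ge6$, since $(3/2)^6>9$.
\end{proof}

\subsection{Independent sets}

The idea of studying many correlated independent sets at once comes from Gamarnik and Sudan \cite{GS} and Rahman and Vir\'ag \cite{RV}. The device of letting each set add a prescribed small amount of new vertices is due to Wein \cite{Wei}. In those works the correlated sets are produced by resampling independent inputs. Here the semigroup $P_t$ produces them.

\begin{proof}[Proof of Theorem \ref{thm:indep}]
Let $X$ be the indicator of the independent set and let $q=\P(X_o=1)$. We may assume that $q\ge\kappa$, since otherwise the bound holds. Lemma \ref{lem:facts}(b) and Corollary \ref{cor:trivial} give $q^2\le\kappa\log2$. So $L=\log(1/q)$ satisfies $\ell/2\le L\le\ell$, and $L$ is large if $\kappa_0$ is small. Put
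$$\eps=\sqrt{\frac{\log L}{L}},\qquad k=\lceil L\rceil+1,\qquad n=(k-1)\eps.$$
Taking $\kappa_0$ small, we have $(n+1)q<1-\eps$.

Let $\varphi_s=P_sX_o$. We choose times $s_1=0$ and $s_2,\dots,s_k<\infty$ so that the numbers
$$a_i=\E\Big[\varphi_{s_i}\prod_{j<i}(1-\varphi_{s_j})\Big]$$
satisfy $a_1=q$ and $a_i=\eps q$ for $i\ge2$. Suppose that $s_1,\dots,s_{i-1}$ have been chosen. As a function of $s_i$, the number $a_i$ is continuous. It vanishes at $s_i=0$, because $X_o(1-X_o)=0$. Since the tail is trivial, as $s_i\to\infty$ it tends to
$$q\Big(1-\sum_{j<i}a_j\Big)\ge q\big(1-(n+1)q\big)>\eps q.$$
So a suitable $s_i$ exists.

Let $\sigma^U_s=P_s\delta_{X_U}$, and consider the equivariant kernel
$$\pi^U=\sigma^U_{s_1}\otimes\dots\otimes\sigma^U_{s_k},$$
whose state space is $\{0,1\}^k$. The vectors $\E\pi^U$ are the marginals of an invariant process $S$. We regard $S_v$ as a subset of $\{1,\dots,k\}$. Then $\P(i\in S_o)=q$ and $\P(\min S_o=i)=a_i$. For neighbors $o,o'$ we have $S_o\cap S_{o'}=\emptyset$ almost surely, because $P_s(X_oX_{o'})=0$.

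Since the tail is trivial, $\pi^U_\infty=\E\pi^U$, and so
$$H(S_U)=\Big(\E H(\pi^U_\infty)-\E H(\pi^U_0)\Big)+\sum_{i=1}^k\E H(\sigma^U_{s_i}).$$
Every summand is decomposable by Proposition \ref{prop:decomp}. Hence \eqref{eq:Fedge} yields
\begin{equation}\label{eq:S}
\frac1d\sum_{o'\sim o}I(S_o;S_{o'})\le\kappa\,H(S_o).
\end{equation}

We bound the left-hand side from below. Let $S',S''$ be independent copies of $S_o$. Consider the event that $i\in S'\cap S''$ and that $i$ is the minimum of at least one of the two sets. It has probability $2qa_i-a_i^2$. It forces $i=\min(S'\cap S'')$, so these events are disjoint for different $i$. By Lemma \ref{lem:facts}(b),
$$I(S_o;S_{o'})\ge\P(S'\cap S''\neq\emptyset)\ge\sum_{i=2}^k(2qa_i-a_i^2)=n(2-\eps)q^2.$$

For the right-hand side, let $\xi_i$ be the indicator of $i\in S_o$, and let $\zeta_i=\max_{j<i}\xi_j$ for $i\ge2$. Then
$$\P(\xi_i=1,\zeta_i=0)=\eps q,\qquad\P(\xi_i=1,\zeta_i=1)\le q,\qquad\P(\zeta_i=1)\le(n+1)q.$$
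By Lemma \ref{lem:facts}(c), $H(\xi_1)\le q(L+1)$ and
$$H(\xi_i\mid\zeta_i)\le\eps q\big(L+\log(e/\eps)\big)+q\log\big(e(n+1)\big).$$
The chain rule gives $H(S_o)\le H(\xi_1)+\sum_{i\ge2}H(\xi_i\mid\zeta_i)$.

Insert both estimates in \eqref{eq:S} and divide by $nq$. We get
$$(2-\eps)\,q\le\kappa\Big(L+\frac{L+1}{n}+\log\frac e\eps+\frac{\log(e(n+1))}{\eps}\Big)
=\kappa\Big(L+O\big(\sqrt{L\log L}\big)\Big).$$
Since $\eps L=\sqrt{L\log L}$ and $L\le\ell$, the theorem follows.
\end{proof}

As an example, take the hyperbolic tessellation by $k$-gons with $d$ polygons at each vertex. Its graph is unimodular, with Cheeger constant $(d-2)\sqrt{1-4/((k-2)(d-2))}$ \cite{HJL}. For fixed $k$ and $d\to\infty$, Theorem \ref{thm:indep} gives the bound
$$\Big(1+\frac1{k-2}+o(1)\Big)\frac{\log d}{d},$$
which is half of the bound in \cite[Corollary 4]{CHV}.

\section{Appendix}\label{sec:app}

\subsection*{Relative entropy}
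Logarithms are natural. For probability vectors on a finite set, $D(p\|p')=\sum_xp(x)\log(p(x)/p'(x))\in[0,\infty]$. This function is lower semicontinuous. It does not increase when the same Markov kernel is applied to both arguments (\emph{data processing}). The mutual information $I(\xi;\xi')$ is the relative entropy of the joint law with respect to the product of the marginals. The conditional entropy $H(\xi\mid\T)$ is the expected entropy of the conditional law of $\xi$ given $\T$.

\begin{lemma}\label{lem:facts}
\begin{enumerate}[(a)]
\item Let $p^\eps$ be the mixture of $p$ with the uniform vector, the latter having weight $\eps$. Then $D(p^\eps\|p'^{\,\eps})$ increases to $D(p\|p')$ as $\eps\downarrow0$.
\item Suppose that $(\xi,\xi')$ almost surely avoids a set to which the product of the marginals gives mass $\theta$. Then $I(\xi;\xi')\ge-\log(1-\theta)\ge\theta$.
\item Let $\mathsf h$ be the binary entropy function. If $0<a\le b$, $a\le a'\le b'$ and $b\le b'$, then $b\,\mathsf h(a/b)\le a'\log(eb'/a')$.
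\end{enumerate}
\end{lemma}

\begin{proof}
(a) Increasing $\eps$ amounts to applying a Markov kernel. So the quantity is monotone and is at most $D(p\|p')$. Lower semicontinuity identifies the limit.

(b) Apply data processing to the indicator of the set.

(c) We have $\mathsf h(x)\le x\log(e/x)$, so $b\,\mathsf h(a/b)\le a\log(eb'/a)$. The last expression is increasing in $a$ on $(0,b']$.
\end{proof}

\subsection*{Quadratic forms}
We used the following case of the monotone convergence theorem for forms.

\begin{theorem}[\cite{Sim}]\label{thm:forms}
Let $0\le A_1\le A_2\le\cdots$ be bounded self-adjoint operators on a Hilbert space. Suppose that $\Dom=\{\varphi:\sup_n\langle A_n\varphi,\varphi\rangle<\infty\}$ is dense. Then $\Dir(\varphi,\psi)=\lim_n\langle A_n\varphi,\psi\rangle$ is a closed form on $\Dom$. The associated self-adjoint operator $A\ge0$ is the strong resolvent limit of the $A_n$. In particular, $e^{-tA_n}\to e^{-tA}$ strongly for every $t\ge0$.
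\end{theorem}

Here ``associated'' means that the domain of $A$ lies in $\Dom$, and that $\langle A\varphi,\psi\rangle=\Dir(\varphi,\psi)$ for all $\varphi$ in the domain of $A$ and all $\psi\in\Dom$.

\end{document}
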